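# A short proof of Vinogradov's theorem on free products of ordered groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a free product of ordered groups has an order extending the orders of its factors. The proof uses lexicographic orders and one induction on word length. It needs no rings, matrices, ping-pong or dynamics.

## 1. The theorem and its known proofs

An *ordered group* is a group with a total order such that $x<y$ implies $axb<ayb$ for all $a,b$.

**Theorem (Vinogradov [V]).** *If $A$ and $B$ are ordered groups, then $A*B$ has a group order whose restriction to each factor is the given order.*

**Previous proofs.** Vinogradov embedded $A*B$ in a group of infinite triangular matrices over an ordered group algebra. Johnson [J] simplified the argument and extended it to semigroups.

The simplest previous proof known to me is Bergman's [B]; see also Rolfsen's exposition [Ro]. It represents $A*B$ by $2\times2$ matrices over $\mathbb Z[A\times B][t]$. It proves faithfulness from the absence of zero divisors and a ping-pong argument on degrees, and then orders the matrices. Révész [Ré] proposed using triangular $2\times2$ matrices, but that proof has a gap [Me].

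Chiswell [C] constructs orders by an iterative method based on work of Botto Mura–Rhemtulla and Holland–Medvedev. Muliarchyk [Mu] and Alonso–Rivas [AR] recently gave proofs using actions on the real line. The latter uses blow-ups, ping-pong, an analysis of germs, and a separate passage from countable to arbitrary groups.

**What is new.** The contribution is the self-contained proof in §2, which rests on one observation:

> Suppose $A$ and $B$ lie in an ordered group $Q$. Pass to the ordered group $\mathbb Z\wr Q$ and conjugate $B$ by the generator of $\mathbb Z$. This destroys all the shortest relations between $A$ and $B$ and creates no new relations.

The tools are classical and are credited in §4. To my knowledge, this proof of the theorem has not appeared before. In §3 the same argument handles any number of factors and recovers the naturality results of [Ro] and [AR].

## 2. The proof

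### Step 1. An ordered wreath product

Let $Q$ be an ordered group. Let $\mathbb ZQ$ be the additive group of finite formal sums $f=\sum f_q[q]$, with $q\in Q$ and $f_q\in\mathbb Z$. The group $Q$ acts on it by $p[q]=[pq]$. Put $f<f'$ if $f_q<f'_q$ at the largest $q$ where the coefficients differ. This total order is preserved by addition and by the action of $Q$.

The wreath product $\mathbb Z\wr Q=\mathbb ZQ\rtimes Q$ is the group of pairs $(f,p)$ with multiplication
$$(f,p)(h,s)=(f+ph,\;ps).$$
Order these pairs by comparing $p$ first and then $f$. This is a group order. Indeed, in
$$(e,r)(f,p)(h,s)=(e+rf+rph,\;rps),$$
the second coordinate increases strictly with $p$, and for fixed $p$ the first coordinate increases strictly with $f$.

The two maps
$$q\mapsto(0,q)\qquad\text{and}\qquad q\mapsto([q]-[1],\,q)$$
are homomorphisms $Q\to\mathbb Z\wr Q$. The second is the first conjugated by $([1],1)$.

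### Step 2. Every nontrivial word survives in an ordered group

Let $Q_0=A\times B$, ordered lexicographically, and let $Q_{n+1}=\mathbb Z\wr Q_n$. Define homomorphisms $\varphi_n\colon A*B\to Q_n$ by taking $\varphi_0$ to be the natural map and setting
$$\varphi_{n+1}(a)=(0,\,\varphi_n(a)),\qquad 
\varphi_{n+1}(b)=([\varphi_n(b)]-[1],\,\varphi_n(b))\qquad(a\in A,\ b\in B).$$

Every nontrivial element of $A*B$ is a *reduced word* $g_1\cdots g_m$. This means that $m\ge1$ and the $g_k$ are nonidentity elements taken alternately from the two factors.

**Claim.** *$\varphi_n(w)\ne1$ for every reduced word $w$ of length at most $n+1$.*

*Proof.* This is clear for $n=0$. Assume it for $n$, and let $w=g_1\cdots g_m$ be reduced with $m\le n+2$. Put $p_k=\varphi_n(g_1\cdots g_k)$ and $p_0=1$. Multiplying out gives
$$\varphi_{n+1}(w)=\Big(\sum_{k\,:\;g_k\in B}\big([p_k]-[p_{k-1}]\big),\ \ p_m\Big).$$
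By induction, $\varphi_n$ kills neither $g_1$ nor any of the words $g_2\cdots g_k$ with $2\le k\le m$. Hence
$$p_1\ne p_k\quad\text{for all }k\neq1.$$
If $m=1$, the second coordinate is $p_1\ne1$. If $m\ge2$, exactly one of $g_1,g_2$ lies in $B$, so $[p_1]$ occurs exactly once in the sum and cannot cancel. In both cases $\varphi_{n+1}(w)\neq1$. ∎

### Step 3. The order

By the Claim, $w\mapsto(\varphi_0(w),\varphi_1(w),\dots)$ embeds $A*B$ in $Q_0\times Q_1\times\cdots$, which is an ordered group under the lexicographic order. Explicitly,
$$u<v\iff\varphi_n(u)<\varphi_n(v)\ \text{ at the first $n$ where they differ.}$$
Distinct elements of one factor already differ in $Q_0=A\times B$, where they compare as they do in that factor. So this order extends both given orders, and the theorem is proved. ∎

## 3. Any number of factors

This section is not needed for the theorem above. It covers Vinogradov's closing remark that the result holds for any number of factors.

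**Proposition.** *Let $(G_i)_{i\in I}$ be any family of ordered groups, and fix a total order on $I$. One can assign to this family a group order on its free product $G$ such that:*

1. *the order extends the order of each $G_i$;*
2. *any strictly increasing homomorphisms $\theta_i\colon G_i\to G_i'$ into a second such family induce a strictly increasing homomorphism $\theta\colon G\to G'$ of the free products.*

Part 2 is due to Rolfsen [Ro]. It includes the invariance under order-preserving automorphisms of the factors proved in [AR].

*Proof.* Let $Q_0$ be the restricted direct product of the $G_i$, ordered lexicographically, and let $\varphi_0\colon G\to Q_0$ be the natural map. In Step 1, replace the symbols $[q]$ by symbols $[q,i]$ with $i\in I$. Order these symbols lexicographically and let $p[q,i]=[pq,i]$. This action preserves their order, so the same check shows that
$$Q_{n+1}=\mathbb Z(Q_n\times I)\rtimes Q_n$$
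is an ordered group. Define the homomorphism $\varphi_{n+1}\colon G\to Q_{n+1}$ by
$$\varphi_{n+1}(g)=([\varphi_n(g),i]-[1,i],\ \varphi_n(g))\qquad(g\in G_i).$$

The Claim again holds for $n=0$. Assume it for $n$. Let $w=g_1\cdots g_m$, where $1\ne g_k\in G_{i_k}$, consecutive indices $i_k$ differ, and $1\le m\le n+2$. With $p_k$ as before, the first coordinate of $\varphi_{n+1}(w)$ is
$$\sum_{k=1}^m\big([p_k,i_k]-[p_{k-1},i_k]\big).$$
As before, $p_1\neq p_k$ for $k\ne1$. Also $i_2\ne i_1$ if $m\geq 2$. So $[p_1,i_1]$ has coefficient $1$, which proves the Claim. Step 3 now gives an order satisfying part 1.

For part 2, use primes for the objects built from the second family. Let $\alpha_0\colon Q_0\to Q_0'$ be induced by the $\theta_i$, and put
$$\alpha_{n+1}\Big(\sum f_{q,i}[q,i],\ p\Big)=\Big(\sum f_{q,i}[\alpha_n(q),i],\ \alpha_n(p)\Big).$$
By induction, each $\alpha_n\colon Q_n\to Q_n'$ is a strictly increasing homomorphism, and $\alpha_n\varphi_n=\varphi_n'\theta$ holds on each factor and hence on $G$. Thus, for every $n$, the elements $\varphi'_n(\theta u)$ and $\varphi'_n(\theta v)$ compare exactly as $\varphi_n(u)$ and $\varphi_n(v)$ do. Therefore $u<v$ implies $\theta u<\theta v$. ∎

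## 4. Comparison and credit

The table compares §2 with Bergman's proof as presented in [Ro, §§2–4].

| Task | Bergman's proof | This proof |
|---|---|---|
| Setting | A group ring, polynomials over it, and matrices over those | One semidirect product, iterated |
| Facts about formal sums | They form an ordered ring, which has no zero divisors | Addition and translation preserve their order; two sums are never multiplied |
| A reduced word survives | Ping-pong on degrees of polynomial vectors, using the absence of zero divisors | The symbol $[p_1]$ occurs exactly once |
| Invariance of the final order | An argument with lowest-degree terms, using that the representing matrices have positive diagonal constant terms | Automatic after Step 1, since the target is an ordered group |

The price is a sequence of homomorphisms in place of a single matrix representation. In general no single $\varphi_n$ is injective: for $A=B=\mathbb Z$, each $Q_n$ is solvable and $A*B$ is not.

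The ingredients have the following sources.

- The order on formal sums, and the idea of conjugating the factors into general position, already appear in [V].
- The order on a restricted wreath product is classical; see [BR].
- The passage from $\varphi_n$ to $\varphi_{n+1}$ is a form of the Magnus embedding [Ma], which Shmel'kin [S] extended to free products. The sum in Step 2 is an analogue of a Fox derivative [F].
- Removing short relations one stage at a time is familiar from work on girth. Akhmedov [A, Lemma 3.1] does this in iterated wreath products of copies of $\mathbb Z$. Elkasapy and Thom [ET, §4] do it along the derived series of a free group.

No result from these works is assumed in §2 or §3.
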